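# Power quotients of the plactic and Chinese monoids by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abram, Hivert, Mitchell, Novelli and Tsalakou described the quotients of the plactic and Chinese monoids by the relations $a^{\sigma(a)}=a$, and counted their elements with Bell and Catalan numbers. We give a short proof for every $\sigma$, directly from the defining relations. It uses neither the Robinson–Schensted correspondence nor the structure theorem for the stylic monoid. An appendix treats the sylvester monoid.

## 1. Introduction

Let $A$ be a finite totally ordered alphabet. The *plactic monoid* $\mathbf{Plax}(A)$ [8] is presented by

$$acb=cab\quad(a\le b<c),\tag{K1}$$

$$bac=bca\quad(a<b\le c).\tag{K2}$$

The *Chinese monoid* $\mathbf{Ch}(A)$ [5] is presented by

$$cba=cab=bca\quad(a\le b\le c).\tag{C}$$

Let $\mathbf{Com}(A)$ be the free commutative monoid. For any of these monoids $\mathbf M$ and any $\sigma:A\to\{2,3,\dots\}$, let $\mathbf M(A,\sigma)$ be the quotient by the relations $a^{\sigma(a)}=a$. Write $\mathbf M(A,2)$ when $\sigma$ is constantly $2$.

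The *content* of a word $w$ is its set of letters, and $|w|_b$ is the number of occurrences of $b$ in $w$. All the relations preserve content. An element of $\mathbf{Com}(A,\sigma)$ amounts to a content $B$ together with a residue modulo $\sigma(b)-1$ for each $b\in B$.

We prove the main result of [1]: the embedding property called "type 1" there, together with the enumeration [1, Theorem 3.3].

**Theorem 1.** *Let $\mathbf M$ be $\mathbf{Plax}$ or $\mathbf{Ch}$, and let $s_k$ be, respectively, the $k$-th Bell or Catalan number. For every $\sigma$, the natural morphism*

$$\phi:\mathbf M(A,\sigma)\longrightarrow \mathbf M(A,2)\times\mathbf{Com}(A,\sigma)$$

*is injective. Its image consists of the pairs whose entries have the same content. The monoid $\mathbf M(A,2)$ has $s_{|B|}$ elements of content $B$. Consequently*

$$|\mathbf M(A,\sigma)|=\sum_{B\subseteq A}s_{|B|}\prod_{b\in B}(\sigma(b)-1).$$

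### Previous work

The monoid $\mathbf{Plax}(A,2)$ is the *stylic monoid* of Abram and Reutenauer, who found its presentation, normal forms and cardinality [2, Theorems 7.1 and 8.1]. Their proof uses the theorems of Schensted and Knuth, an action on columns, an insertion algorithm for "$N$-tableaux", and a simulation of that algorithm by Schensted insertion of inflated words. Building on this, Aird and Ribeiro [3] gave a faithful tropical representation. Its entries record the lengths of longest decreasing subwords in intervals of the alphabet.

Theorem 1 is stated in the extended abstract [1] with an indication of the method. The plactic case rests on the $N$-tableau theory of [2]. The Chinese case uses the staircase normal forms of [5], a classification by Dyck paths, and two further models of $\mathbf{Ch}(A,2)$, one with its own insertion algorithm. I know of no published complete proof for general $\sigma$. The comparison here is therefore with that outline, and with the complete proofs for $\sigma=2$ in [2, 3].

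### What is new

The new contribution is the proof.

- **All $\sigma$ are treated at once.** For each monoid, one word identity, (3) or (5) below, produces the normal forms by induction.
- **No insertion algorithm has to be shown to respect the relations.** The normal forms are separated by subword statistics whose invariance takes a few lines. In the plactic case, the one-line recursion (4) then completes the argument.
- **No structure theorem is assumed.** In particular, the Bell count for $\mathbf{Plax}(A,2)$ and the completeness of the statistics of [3] are reproved along the way.

The combinatorial objects themselves come from [1, 2] and are credited where they appear. Sections 2–4 contain the whole proof. Section 5 and the appendix prove the other two theorems of [1].

## 2. What has to be shown

Write $\equiv$ for equality in $\mathbf M(A,\sigma)$ and $\sim$ for equality in $\mathbf M(A,2)$. Then $u\equiv v$ implies $u\sim v$.

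Fix a positive common multiple $N$ of the numbers $\sigma(a)-1$. Put $\bar a=a^N$, and let $\bar w$ be the word obtained from $w$ by replacing each letter $a$ with $\bar a$. We constantly use

$$\bar a\,a\equiv a.$$

Let $t$ be a word of content $B$ in which one occurrence of each letter is *marked*. For a word $w$ of content $B$, define $t\langle w\rangle$ by replacing each marked letter $b$ of $t$ with $b^{|w|_b}$, and each unmarked letter $a$ with $\bar a$.

For each $B\subseteq A$ we shall give a family of $s_{|B|}$ marked words $t_F$ of content $B$ with two properties.

> **Existence.** Every word $w$ of content $B$ satisfies $w\equiv t_F\langle w\rangle$ for some $F$.
>
> **Separation.** If $t_F\sim t_{F'}$, then $F=F'$.

These imply Theorem 1. Since $t_F\langle w\rangle\sim t_F$, the words $t_F$ represent each $\sim$-class of content $B$ exactly once.

Suppose $\phi(w)=\phi(w')$. Then $w$ and $w'$ have the same $F$, and their multiplicities of each letter $b$ agree modulo $\sigma(b)-1$. Hence

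$$w\equiv t_F\langle w\rangle\equiv t_F\langle w'\rangle\equiv w'.$$

Finally, raising the marked letters of $t_F$ to suitable positive powers realizes any prescribed residues without changing the $\sim$-class. This gives the image of $\phi$, and with it the formula.

## 3. The plactic monoid

A *row* is a weakly increasing word. Let $\operatorname{sort}(w)$ be the rearrangement of $w$ into a row. For $B\subseteq A$, let $[B]$ be the strictly increasing word of content $B$.

A *flag on $B$* is a sequence $F=(B_1,\dots,B_r)$ of nonempty sets with

$$B_1=B,\qquad B_{i+1}\subseteq B_i\setminus\{\min B_i\}.$$

The only flag on $\varnothing$ is the empty sequence. With $B_{r+1}=\varnothing$, the differences $B_i\setminus B_{i+1}$ are the blocks of an arbitrary partition of $B$, listed by increasing minima. So the number of flags on $B$ is the Bell number $s_{|B|}$. Put

$$t_F=[B_r]\cdots[B_2][B_1],$$

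and mark the letters of the last factor. Flags are the "$N$-filtrations" of [2], and the $t_F$ are the row readings of $N$-tableaux.

### Existence

**Lemma 2 (sorting).** *If $w$ has content $B\neq\varnothing$, then $w\equiv\bar u\,\operatorname{sort}(w)$ for some word $u$ over $B\setminus\{\min B\}$.*

*Proof.* Let $x<y$ be letters, and let $p,q$ be words such that $px$ and $yq$ are rows. Then

$$yqx\equiv yxq,\qquad pyx\equiv ypx.\tag{1}$$

For the first, move $x$ to the left by (K2). For the second, move $y$ to the left by (K1). It follows that

$$p\,y^kx^k\equiv y^k\,p\,x^k\qquad(k\ge0).\tag{2}$$

Indeed, for $k\geq1$, (1) gives $py^kx^k\equiv pyx\,y^{k-1}x^{k-1}\equiv y\,(px)\,y^{k-1}x^{k-1}$, and we apply induction with $px$ in place of $p$. Therefore

$$pyq\,x\;\equiv\;p\,\bar y\,yq\,x\;\overset{(1)}{\equiv}\;p\,\bar y\,x\,yq\;\equiv\;p\,\bar y\,\bar x\,x\,yq\;\overset{(2)}{\equiv}\;\bar y\,p\,\bar x\,x\,yq\;\equiv\;\bar y\;pxyq.\tag{3}$$

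Now let $R$ be any row and $x$ any letter. Either $Rx$ is a row, or (3) gives $Rx\equiv\bar y\operatorname{sort}(Rx)$, where $y$ is the first letter of $R$ greater than $x$. Sort $w$ in this way, one letter at a time. Each $y$ produced belongs to $B$ and exceeds a letter of $B$. ∎

The identities (1) are the usual ones for row bumping [6, §2.1]. The word $u$ is the one called $\delta(w)$ in [2]. The point of (3) is that the bumped letter leaves as the idempotent $\bar y$, while all the multiplicities stay in the row.

Existence follows by induction on $|B|$, the empty case being trivial. Write $w\equiv\bar u\operatorname{sort}(w)$ as in Lemma 2. By induction, $\bar u\equiv t_G\langle\bar u\rangle$ for a flag $G$ on a subset of $B\setminus\{\min B\}$. All multiplicities in $\bar u$ are multiples of $N$, so $t_G\langle\bar u\rangle\equiv\overline{t_G}$. For the flag $F=(B,G)$ we get

$$w\equiv\overline{t_G}\,\operatorname{sort}(w)=t_F\langle w\rangle.$$

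### Separation

For an interval $I$ of $A$, let $d_w(I)$ be the greatest length of a strictly decreasing subword of $w$ with letters in $I$. Subwords need not be contiguous.

*The function $d_w$ depends only on the $\sim$-class of $w$.* The argument is classical (compare [6, §3.1]). The relation $aa=a$ clearly preserves $d_w$. Each of (K1) and (K2) swaps adjacent letters $a<c$. A decreasing subword survives the swap unless it uses both letters, in the order $ca$. In that case:

- when $cab$ becomes $acb$, use $cb$ in place of $ca$;
- when $bca$ becomes $bac$, use $ba$ in place of $ca$.

In both cases this occurrence of $b$ was unused, the new subword is strictly decreasing, and $b\in I$ because $a\le b\le c$.

*The function $d_{t_F}$ determines $F$.* It determines the content $B=\{b:d_{t_F}(\{b\})=1\}$. Suppose $B\ne\varnothing$ and write $F=(B,G)$, so that $t_F=t_G[B]$. For $b\le c$ in $B$,

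$$d_{t_F}\big([b,c]\big)=1+d_{t_G}\big((b,c]\big).\tag{4}$$

To see this, note that a strictly decreasing subword uses at most one letter of the final factor $[B]$. So if it is nonempty with letters in $[b,c]$, deleting its last letter leaves a subword of $t_G$ with letters in $(b,c]$. Conversely, any strictly decreasing subword of $t_G$ with letters in $(b,c]$ can be extended by the letter $b$ of $[B]$.

The letters of $t_G$ lie in $B'=B\setminus\{\min B\}$. Every nonempty intersection of $B'$ with an interval has the form $B'\cap(b,c]$ with $b,c\in B$. Thus (4) determines $d_{t_G}$, which determines $G$ by induction.

This proves Theorem 1 for $\mathbf{Plax}$. ∎

## 4. The Chinese monoid

Here the indices are the weakly increasing maps $f:B\to B$ with $f(x)\le x$, the "2-Chinese functions" of [1]. Their graphs trace out Dyck paths, so their number is the Catalan number $s_{|B|}$. For $B=\{b_1<\dots<b_n\}$ put

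$$t_f=b_1f(b_1)\;b_2f(b_2)\cdots b_nf(b_n),$$

and mark the first letter of each pair.

### Separation

For a letter $x$ occurring in $w$, define

$$f_w(x)=\text{the least letter of the suffix of $w$ starting at its first letter}\ge x.$$

For $w=t_f$, this suffix starts with the pair $x\,f(x)$, and its least letter is $f(x)$. So $f_{t_f}=f$. It remains to show that $f_w$ depends only on the $\sim$-class of $w$.

We always have $f_w(x)\le x$. For $y<x$, we have $f_w(x)\le y$ exactly when some letter $\ge x$ precedes some letter $\le y$. Choose two such letters and apply a defining relation.

If at most one of them lies in the rewritten factor, the property survives, since both sides of the relation have the same content. If both do, the relation is an instance of (C) with $c\ge x$ and $a\le y$. The property again survives, since $c$ precedes $a$ in all three words of (C).

### Existence

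**Lemma 3.** *In a word beginning with its largest letter $z$, the remaining letters can be permuted freely modulo $\equiv$.*

*Proof.* All letters below are at most $z$. By (C), $zxz\equiv zzx$, so $zx\bar z\equiv\bar zzx\equiv zx$. Hence $zp\equiv zp\bar z$ for every word $p$, by induction on its length:

$$zpx\equiv zp\bar zx\equiv zp\bar zx\bar z\equiv zpx\bar z.$$

Also $zxy\equiv zyx$ by (C). Therefore $zp\,xy\equiv zp\bar z\,xy\equiv zp\bar z\,yx\equiv zp\,yx$. ∎

We prove Existence by induction on $|B|$, the empty case being trivial. Let $z=\max B$ and $k=|w|_z$. Write $w=uzv$ with no $z$ in $u$, and let $m$ be the least letter of $zv$. We claim that

$$w\equiv w'\,z^k\,\bar m,\tag{5}$$

where $w'$ is $w$ with all its letters $z$ deleted and, if $m<z$, with $\bar m$ appended.

If $m=z$, then $w=uz^k$ and (5) is clear. If $m<z$, then $w'=uv'$, where $v'$ is $v$ with its letters $z$ deleted and $\bar m$ appended. We have

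$$zv\;\equiv\;zm\,v'\,z^{k-1}m^{N-1}\;\equiv\;v'\,zm\,z^{k-1}m^{N-1}\;\equiv\;v'z^k\bar m.$$

The first step adds $2N$ copies of $m$ beside an existing one and rearranges by Lemma 3. The second holds because, by (C), $zm$ commutes with every letter in $[m,z]$. The third is Lemma 3 again. This proves (5).

The word $w'$ has content $B\setminus\{z\}$, so by induction $w'\equiv t_g\langle w'\rangle$ for some $g$. By the invariance proved above, $g=f_{w'}$. All values of $g$ are at most $m$, because either $w'$ ends in $m$ or $m=z$. So setting $f(z)=m$ extends $g$ to a weakly increasing map $f:B\to B$ with $f(x)\le x$.

For $x\neq z$, the numbers $|w'|_x$ and $|w|_x$ agree modulo $N$. Hence

$$w\equiv t_g\langle w'\rangle\,z^k\bar m\equiv t_f\langle w\rangle.$$

This completes the proof of Theorem 1. ∎

## 5. Consequences

The proof shows that $d_w$ is a complete invariant for $\mathbf{Plax}(A,2)$, and that $f_w$, with its domain, is one for $\mathbf{Ch}(A,2)$. Adding the residues of the multiplicities gives a complete invariant for every $\sigma$. Two further results of [1] follow.

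**The Dyck path criterion** [1, Theorem 3.2]. A *Chinese staircase* is an array $S=(S_{xy})_{y\le x}$ of nonnegative integers. Its reading $R(S)$ lists the rows by increasing $x$. Row $x$ contributes $x^{S_{xx}}$, followed by the factors $(xy)^{S_{xy}}$ for $y<x$ in decreasing order.

Index rows and columns by the content $B$ of $R(S)$. The Dyck path of $S$, drawn in [1, Figure 1], bounds the cells $(x,y)$ such that $y'\le y\le x\le x'$ for some nonzero entry $S_{x'y'}$.

The suffix of $R(S)$ starting at its first letter $\ge x$ is the reading of the rows $x'\ge x$. So these cells are exactly those with $f_{R(S)}(x)\le y\le x$, and the path encodes $f_{R(S)}$. Hence *$R(S)\sim R(T)$ if and only if $S$ and $T$ have the same content and the same Dyck path.*

**Idempotents** [1, Proposition 3.4]. Let $D$ be the strictly decreasing word of content $B\ne\varnothing$. If $w$ has content $B$ and contains $D$ as a subword, then $d_w(I)=|I\cap B|$ and $f_w$ is constantly $\min B$. So $w\sim D$ in either monoid. In particular, $D$ is the zero of $\mathbf M(B,2)$, and $\bar D\bar D\equiv\bar D$ by Theorem 1.

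If $w$ is any idempotent of content $B$, then $w\equiv w^{N|B|}$. This power contains $D$ as a subword and has all multiplicities divisible by $N$, so $w\equiv\bar D$. Thus *$\mathbf M(A,\sigma)$ has exactly $2^{|A|}$ idempotents, one of each content.*

## Appendix. The sylvester monoid

This appendix is independent of Theorem 1. It proves the remaining theorem of [1], the size of $\mathbf{Sylv}(A,2)$, and gives a recurrence for arbitrary $\sigma$. The other statements of [1] about this monoid are not treated.

The *sylvester monoid* [7] is presented by $acWb=caWb$ for $a\le b<c$ and $W\in A^*$. Neither these relations nor the power relations change the last letter of a word.

Let $w$ be a nonempty word with last letter $r$. Let $u$ be its restriction to the letters $>r$. Write its restriction to the letters $\le r$ as $vr^k$, where $v$ is possibly empty and does not end in $r$. This is a variant of the decomposition of a binary search tree at its root [7].

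**Lemma 4.** *The map $w\mapsto(u,v,k)$ induces a bijection from the elements of $\mathbf{Sylv}(A,\sigma)$ ending in $r$ to the triples consisting of*

- *an element of $\mathbf{Sylv}(A_{>r},\sigma)$,*
- *an element of $\mathbf{Sylv}(A_{\le r},\sigma)$ not ending in $r$, and*
- *a residue modulo $\sigma(r)-1$.*

*Proof.* Restricting a defining relation to an interval of letters gives a defining relation or a trivial equality, since $b$ survives whenever $a$ and $c$ do. So the classes of $u$ and $vr^k$ depend only on that of $w$.

A sylvester relation applied to $vr^k$ ends at a letter $b<c\le r$, so it acts inside $v$. A power relation acts inside $v$ or inside $r^k$. Hence the map is well defined.

The final $r$ of $w$ lets us replace any factor $ac$ with $a\le r<c$ by $ca$. So $w$ equals $uvr^k$ in the monoid, and $(u,v,k)\mapsto uvr^k$ is the inverse map. ∎

Take $A=\{1,\dots,n\}$ and put $S(i,j)=|\mathbf{Sylv}([i,j],\sigma)|$. By Lemma 4 for the alphabet $[i,r]$, the elements ending in $r$ are $\sigma(r)-1$ times as numerous as the others. So the others number $S(i,r)/\sigma(r)$. Counting the elements over $[i,j]$ that do not end in $j$ now gives, for every $\sigma$,

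$$\frac{S(i,j)}{\sigma(j)}=1+\sum_{r=i}^{j-1}\Big(1-\frac1{\sigma(r)}\Big)S(i,r)\,S(r+1,j).$$

For constant $\sigma$ there is a closed form. Let

$$\beta_{m,k}=\frac1{m+1}\binom{2m+2}{m-k}\binom{m+k}{k}.$$

These are the entries of Borel's triangle, by a formula of Barry (see [4, §2.2]).

**Theorem 5.** *For $|A|=n$ and every integer $t\ge1$,*

$$|\mathbf{Sylv}(A,t+1)|=1+\sum_{m=1}^n\binom nm\sum_{k=0}^{m-1}\beta_{m-1,k}\,t^{m+k}.$$

Taking $t=1$ and $i=m+k$ gives [1, Theorem 4.2].

*Proof.* Let $c_m$ count the elements whose content is a given $m$-element set, so that $c_0=1$. For $m\ge1$, let $e_m$ count those that end in the largest letter of the set. Lemma 4 gives

$$c_m=\sum_{r=1}^m e_r\,c_{m-r},\qquad e_m=t\,\big(c_{m-1}+(c_m-e_m)\big).$$

The two terms in the second formula correspond to $v$ omitting or containing the largest letter.

Put $C=\sum_{m\ge1}c_mX^m$ and $E=\sum_{m\ge1}e_mX^m$. Then $C=E(1+C)$ and $E=tX(1+C)+t(C-E)$. Eliminating $E$ gives

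$$C=\frac{tX(1+C)^2}{1-tC}.$$

By Lagrange inversion,

$$c_m=\frac{t^m}{m}\,[Y^{m-1}]\,\frac{(1+Y)^{2m}}{(1-tY)^m}=\sum_{k=0}^{m-1}\beta_{m-1,k}\,t^{m+k}.$$

Summing over all contents proves the theorem. ∎

## References

1. A. Abram, F. Hivert, J. D. Mitchell, J.-C. Novelli and M. Tsalakou, *Power quotients of plactic-like monoids*, Proceedings of GASCom 2024, EPTCS (2024), 12–17. arXiv:2406.16387.
2. A. Abram and C. Reutenauer, *The stylic monoid*, Semigroup Forum 105 (2022). arXiv:2106.06556.
3. T. Aird and D. Ribeiro, *Tropical representations and identities of the stylic monoid*, Semigroup Forum 106 (2023). arXiv:2206.11725.
4. Y. Cai and C. Yan, *Counting with Borel's triangle*, Discrete Math. 342 (2019). arXiv:1804.01597.
5. J. Cassaigne, M. Espie, D. Krob, J.-C. Novelli and F. Hivert, *The Chinese monoid*, Internat. J. Algebra Comput. 11 (2001), 301–334.
6. W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.
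7. F. Hivert, J.-C. Novelli and J.-Y. Thibon, *The algebra of binary search trees*, Theoret. Comput. Sci. 339 (2005), 129–165.
8. D. E. Knuth, *Permutations, matrices, and generalized Young tableaux*, Pacific J. Math. 34 (1970), 709–727.
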